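\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Competitive Ratios for Graph Orientation and Sorting\\ under Explorable Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In orientation problems under explorable uncertainty, every vertex of a graph or hypergraph has an unknown weight in a known interval, and the weight can be revealed by a costly query. The task is to identify a lightest vertex of every edge. Sorting is a special case. An algorithm is compared with a cheapest certificate, that is, a cheapest set of queries that proves an answer correct.

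We give a $4/3$-competitive algorithm for arbitrary graphs and query costs when the weights are drawn independently from known distributions. This matches a lower bound of Bampis et al.\ (ESA 2021), who obtained the ratio $1.618$ for general graphs and $4/3$ for bipartite graphs. The proof describes certificates as vertex covers of a graph with random self-loops, and shows that either a single query or a whole cover can always be charged to the optimum.

For adversarial weights, we give a randomized $3/2$-competitive algorithm for arbitrary hypergraphs and query costs, which is also best possible. For sorting it runs in polynomial time and improves the ratio $1.7698$ of Halld\'orsson and de Lima.
\end{abstract}

\section{Introduction}

Suppose that each vertex $v$ of a hypergraph has a weight $w_v$, of which we know only that it lies in an interval $A_v$. A \emph{query} of $v$ costs $c_v$ and reveals $w_v$. In the \emph{hypergraph orientation problem}, we query vertices adaptively until we can name a minimum-weight vertex of every hyperedge. If all hyperedges have size two, we speak of \emph{graph orientation}. Orienting a complete graph amounts to sorting, and orienting a union of cliques amounts to sorting several overlapping sets.

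The benchmark is the cost $\OPT$ of a cheapest sufficient set of queries, chosen with knowledge of all weights. In the \emph{stochastic model}, the weights are independent and have known distributions. An algorithm with query cost $\ALG$ is then \emph{$\rho$-competitive} if $\E[\ALG]\le\rho\,\E[\OPT]$ on every instance. In the \emph{adversarial model}, we require $\E[\ALG]\le\rho\,\OPT$ for every fixed weight vector, where the expectation is over the random choices of the algorithm.

As an illustration, take a single edge $\{u,v\}$ with $A_u=(0,2)$, $A_v=(1,3)$, $c_u=1$ and $c_v=2$. Let $w_u$ be $1/2$ or $3/2$ with equal probability, and let $w_v=5/2$. A cheapest proof that $u$ is lighter queries $u$ in the first case and $v$ in the second, so $\E[\OPT]=3/2$. An algorithm pays at least $2$ in expectation, whichever vertex it queries first. This is the limiting form of an example by Bampis et al.~\cite{bampis}, and it rules out ratios below $4/3$.

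Our main result is that no graph is harder than this single edge: the optimal ratio for stochastic graph orientation is exactly $4/3$. We also show that the optimal randomized ratio in the adversarial model is exactly $3/2$, even for hypergraphs.

\subsection*{Related Work}

\noindent\textbf{Verification problems\ }
Computing a cheapest certificate for known weights is called verification. Diwan, Hellerstein, Megow and Schl\"oter~\cite{diwan}, extending work of Erlebach and Hoffmann~\cite{eh}, show that the certificates of a given minimum-weight matroid basis are the vertex covers of an auxiliary graph with self-loops. They analyze an online algorithm by charging disjoint batches of its queries to such a cover. We follow this plan for orientation problems. The corresponding description of certificates is known for these problems~\cite{bampis,hdl}, but the auxiliary graph need not be bipartite, and verification is NP-hard (see~\cite{bampis}).

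\medskip
\noindent\textbf{Stochastic algorithms\ }
Bampis et al.~\cite{bampis} introduced stochastic orientation. Given an exact algorithm for weighted vertex cover, they achieve the ratio $(1+\sqrt5)/2\approx1.618$ for graphs, and $1.618+\varepsilon$ for hypergraphs. They achieve $4/3$ for bipartite graphs and for one hyperedge with uniform costs, and they prove a lower bound of $4/3$ even for uniform costs. Their algorithms are \emph{cover-based}: they query a vertex cover non-adaptively, and afterwards only vertices that belong to every certificate. They show that no cover-based algorithm beats $3/2$, even on graphs with uniform costs. For sorting a single set, Chaplick et al.~\cite{chaplick} compute a policy of minimum expected cost in polynomial time.

\medskip
\noindent\textbf{Adversarial algorithms\ }
The query model goes back to Kahan~\cite{kahan}. The optimal deterministic ratio for orientation is $2$~\cite{bampis,hdl}. For randomized sorting, Halld\'orsson and de Lima~\cite{hdl} prove a lower bound of $3/2$ and match it for uniform costs. For arbitrary costs they obtain $1+4/(3\sqrt3)\approx1.7698$. Megow, Mei{\ss}ner and Skutella~\cite{mms} showed that randomization helps for minimum spanning trees. Mathwieser and \c{C}ela~\cite{mc} reach $3/2$ for spanning trees of cactus graphs with arbitrary costs; up to reversing the order, this includes orienting a single hyperedge. Ghasemi Nezhad~\cite{gn} treats further graph classes.

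\subsection*{Our Results}

The table lists our competitive ratios. All upper bounds hold for arbitrary query costs.

\begin{center}
\begin{tabular}{llccc}
\hline
Problem & Model & Previous & New & Lower bound\\
\hline
Graph orientation & stochastic & $1.618$ \cite{bampis} & $4/3$ & $4/3$ \cite{bampis}\\
Sorting & adversarial & $1.7698$ \cite{hdl} & $3/2$ & $3/2$ \cite{hdl}\\
Hypergraph orientation & adversarial & $2$ \cite{bampis} & $3/2$ & $3/2$ \cite{hdl}\\
Hypergraph orientation & stochastic & $1.618+\varepsilon$ \cite{bampis} & $3/2$ & $4/3$ \cite{bampis}\\
\hline
\end{tabular}
\end{center}

The $4/3$-competitive algorithm (Section~\ref{sec:stoch}) cannot be cover-based. It repeatedly looks for one vertex whose query, together with the queries that the answer makes unavoidable, can be charged to the optimum at rate $4/3$. When no such vertex remains, it finishes with the best cover, as the bipartite algorithm of~\cite{bampis} does. The main step is a dichotomy: if every single query is too expensive, then the cover is cheap enough.

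For the adversarial model (Section~\ref{sec:rand}), we show that every vertex-weighted graph has a random vertex cover whose expected cost outside any fixed cover $K$ is at most half the cost of $K$. We derive this from the minimax theorem and a combination of sampling and thresholding. That combination is due to Derakhshan, Durvasula and Haghtalab~\cite{ddh}, who used it for a different problem, vertex cover with edge queries. In Section~\ref{sec:app}, we apply the result to sorting and to the online verification of a given matroid basis.

Two limitations remain. First, we narrow the gap in the last row of the table but do not close it. Second, on general instances our algorithms solve weighted vertex cover exactly, as does the algorithm behind the bound $1.618$. With an oracle for that problem, the ratios $4/3+\varepsilon$ and $3/2$ are attained in polynomial time.

\section{Preliminaries}\label{sec:prelim}

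We write $X-v$ for $X\setminus\{v\}$ and $c(X)$ for $\sum_{v\in X}c_v$.

\subsection{Instances and certificates}

An instance is a hypergraph on a set $V$ of $n$ vertices. Each vertex $v$ has a cost $c_v>0$, a non-empty open interval $A_v=(L_v,U_v)$ and a weight $w_v\in A_v$. For $Q\subseteq V$, let $L_v(Q)=U_v(Q)=w_v$ if $v\in Q$, and let $L_v(Q)=L_v$ and $U_v(Q)=U_v$ otherwise.

\begin{definition}[Certificates]
A set $Q$ \emph{solves} a hyperedge $S$ if some $x\in S$ satisfies $U_x(Q)\le L_u(Q)$ for all $u\in S-x$. It is a \emph{certificate} if it solves every hyperedge. A vertex is \emph{mandatory} if it belongs to every certificate.
\end{definition}

The condition says that $x$ has minimum weight in $S$, wherever the unqueried weights lie in their intervals. It remains true when $Q$ grows. An algorithm must query a certificate, and $\OPT$ is the minimum cost of a certificate.

\subsection{Characterization of certificates in graphs}

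An edge whose endpoints have disjoint intervals is always solved. We delete all such edges and call the remaining graph $G$. Define
\[
M(w)=\{v\in V : w_u\in A_v\text{ for some neighbor $u$ of $v$ in $G$}\}.
\]

\begin{lemma}[cf.~\cite{bampis,hdl}]\label{lem:char}
A set $Q$ is a certificate if and only if it is a vertex cover of $G$ that contains $M(w)$.
\end{lemma}

\begin{proof}
An edge $\{u,v\}$ of $G$ is unsolved if neither endpoint is in $Q$, and solved if both are. If only $u$ is in $Q$, it is solved exactly when $w_u\notin A_v$.
\end{proof}

Thus the certificates are the vertex covers of the graph obtained from $G$ by adding a self-loop at each vertex of $M(w)$. Only the self-loops depend on the weights.

A \emph{cover oracle} for a graph returns a minimum-weight vertex cover of any induced subgraph, for any non-negative rational weights. For perfect graphs, such an oracle can be implemented in polynomial time~\cite[Chapter~9]{gls}. In statements about running times, all input numbers are rational.

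\section{Orienting a graph with independent random weights}\label{sec:stoch}

In this section, the weights $w_v\in A_v$ are independent, with arbitrary known distributions. For the running time, we assume that we can sample from these distributions and compute the probabilities $\Pr[w_u\in A_v]$.

\begin{theorem}\label{thm:stoch}
There is a deterministic $4/3$-competitive algorithm for stochastic graph orientation with arbitrary query costs. Given a cover oracle for $G$, a randomized algorithm achieves the ratio $4/3+\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

Let $Q^*=Q^*(w)$ be the union of $M(w)$ and a minimum-cost vertex cover of $G-M(w)$, with ties broken by a fixed rule. By Lemma~\ref{lem:char}, $c(Q^*)=\OPT$.

\subsection{Two query rules}

Fix a moment during the execution, and let $R$ be the set of unqueried vertices. Probabilities are now conditioned on the weights revealed so far. The weights in $R$ are still independent and have their original distributions. For $v\in R$, let $N(v)$ be its neighborhood in $G[R]$, and put
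\[
y_v=\Pr[v\notin Q^*],\qquad q_v=\Pr[v\notin M(w)],\qquad a_{uv}=\Pr[w_u\in A_v]\quad\text{for } u\in N(v).
\]
Since $M(w)\subseteq Q^*$, we have $y_v\le q_v$. Our aim is to query a (random) set $P\subseteq R$ with
\begin{equation}\label{eq:round}
4\,\E[c(P\cap Q^*)]-3\,\E[c(P)]\ \ge\ 0 .
\end{equation}

The \emph{single-vertex rule} for $u\in R$ queries $u$ and then all $v\in N(u)$ with $w_u\in A_v$. The expected cost of the latter queries is $D_u=\sum_{v\in N(u)}a_{uv}c_v$. Call $u$ \emph{affordable} if
\[
c_u(4y_u-1)\le D_u .
\]

\begin{lemma}\label{lem:single}
For the single-vertex rule, the left-hand side of~\eqref{eq:round} equals $D_u-c_u(4y_u-1)$. In particular, \eqref{eq:round} holds if $u$ is affordable.
\end{lemma}

\begin{proof}
All vertices of $P-u$ lie in $M(w)\subseteq Q^*$. Hence $\E[c(P\cap Q^*)]=c_u(1-y_u)+D_u$, while $\E[c(P)]=c_u+D_u$.
\end{proof}

The \emph{cover rule} queries a vertex cover $C$ of $G[R]$ that minimizes $\sum_{v\in C}c_vq_v$. Afterwards, all neighbors of the vertices in $R\setminus C$ have been queried, so the set $M(w)\cap(R\setminus C)$ is known. The rule queries this set as well, which completes a certificate by Lemma~\ref{lem:char}. Define the \emph{surplus} of $v\in R$ as
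\[
\sigma_v=1-4y_v+3q_vy_v .
\]

\begin{lemma}\label{lem:cover}
For the cover rule, the left-hand side of~\eqref{eq:round} is at least $\sum_{v\in R}c_v\sigma_v$.
\end{lemma}

\begin{proof}
The random set $Q^*\cap R$ is always a vertex cover of $G[R]$. By the choice of $C$, we get $\sum_{v\in C}c_vq_v\le\sum_{v\in R}c_vq_v(1-y_v)$. Therefore
\[
\E[c(P)]=\sum_{v\in R}c_v(1-q_v)+\sum_{v\in C}c_vq_v\le\sum_{v\in R}c_v(1-q_vy_v).
\]
For this rule, which is applied last, we may charge all of $Q^*\cap R$; accordingly, here and below the term $P\cap Q^*$ in~\eqref{eq:round} is read as $R\cap Q^*$ for the cover rule. As $\E[c(R\cap Q^*)]=\sum_{v\in R}c_v(1-y_v)$, we obtain the precise form of the claim:
\begin{equation}\label{eq:last}
4\,\E[c(R\cap Q^*)]-3\,\E[c(P)]\ \ge\ \sum_{v\in R}c_v\sigma_v.\qedhere
\end{equation}
\end{proof}

The next lemma shows that one of the two rules is always cheap enough.

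\begin{lemma}[Dichotomy]\label{lem:dich}
If no vertex of $R$ is affordable, then $\sum_{v\in R}c_v\sigma_v\ge0$.
\end{lemma}

We prove it in the next two subsections. A vertex with $y_u\le1/4$ is affordable, so in both subsections we assume
\begin{equation}\label{eq:quarter}
q_u\ge y_u>1/4\qquad\text{for all }u\in R .
\end{equation}

\subsection{Correlation between self-loops}

Let $v\in R$. As $q_v>0$, no queried neighbor of $v$ has its weight in $A_v$. Thus
\begin{equation}\label{eq:product}
q_v=\prod_{u\in N(v)}(1-a_{uv})\qquad\text{and}\qquad\sum_{u\in N(v)}a_{uv}\ge1-q_v .
\end{equation}
In particular, $a_{uv}<1$, so $A_u\not\subseteq A_v$ for all $u\in N(v)$. It follows that adjacent vertices of $R$ have distinct lower limits, and their upper limits are strictly ordered in the same way.

\begin{definition}
A vertex $z\in R$ \emph{splits} an edge $\{u,v\}$ of $G[R]$ if $z$ is adjacent to both $u$ and $v$, and $L_z$ lies strictly between $L_u$ and $L_v$. An edge is \emph{unsplit} if no vertex splits it.
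\end{definition}

A splitting vertex can make the self-loops at $u$ and $v$ negatively correlated. For example, let $A_u=(0,3)$, $A_z=(1,4)$, $A_v=(2,5)$ and $w_z\in\{3/2,7/2\}$. Then $z$ always creates exactly one of the two self-loops. This cannot happen on an unsplit edge.

\begin{lemma}\label{lem:unsplit}
Every unsplit edge $\{u,v\}$ satisfies $y_u+y_v\le q_u+q_v-q_uq_v$.
\end{lemma}

\begin{proof}
Assume $L_u<L_v$. By independence, $\Pr[u,v\notin M(w)]$ is a product with one factor for each $z\in R$. This factor is the probability that $w_z$ avoids $A_x$ for all $x\in\{u,v\}\cap N(z)$. If $z$ is not a common neighbor of $u$ and $v$, it equals the contribution of $z$ to $q_uq_v$ in~\eqref{eq:product}. This includes the cases $z=u$ and $z=v$.

Let $z$ be a common neighbor. Then $L_z<L_u$ or $L_z>L_v$. In the first case,
\[
A_z\cap A_v=(L_v,U_z)\subseteq(L_u,U_z)=A_z\cap A_u .
\]
In the second case, symmetrically, $A_z\cap A_u\subseteq A_z\cap A_v$. Either way, the factor of $z$ is $\min\{1-a_{zu},1-a_{zv}\}\ge(1-a_{zu})(1-a_{zv})$. Hence $\Pr[u,v\notin M(w)]\ge q_uq_v$.

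The events $u\notin Q^*$ and $v\notin Q^*$ are disjoint, because $Q^*$ is a vertex cover. Therefore
\[
y_u+y_v\le\Pr[u\notin M(w)\text{ or }v\notin M(w)]\le q_u+q_v-q_uq_v.\qedhere
\]
\end{proof}

A vertex on a split edge has a neighbor that is likely to create its self-loop and is also likely to be in $Q^*$.

\begin{lemma}\label{lem:split}
If some edge of $G[R]$ at $v$ is split, then there is an unsplit edge $\{z,v\}$ with $a_{zv}>1/4$ and $y_z+y_v<3/4$.
\end{lemma}

\begin{proof}
Among the split edges $\{u,v\}$, choose one that minimizes $|L_u-L_v|$, and let $z$ split it. Since $|L_z-L_v|<|L_u-L_v|$, the edge $\{z,v\}$ is unsplit.

The intervals $A_u$ and $A_v$ overlap, and each limit of $A_z$ lies between the corresponding limits of $A_u$ and $A_v$. So $A_z\subseteq A_u\cup A_v$, and by~\eqref{eq:product} and~\eqref{eq:quarter},
\[
a_{zv}\ge1-a_{zu}\ge q_u>1/4 .
\]
Finally, $Q^*$ omits at most one vertex of the triangle $\{u,z,v\}$. Thus $y_z+y_v\le1-y_u<3/4$.
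\end{proof}

\subsection{Charging negative surplus}

For $u\in R$, define
\[
g_u=\frac{\max\{\sigma_u,0\}}{4y_u-1}\ \ge 0.
\]
We will multiply the inequality that makes $u$ unaffordable by $g_u$. The following lemma shows that the resulting terms pay for every negative surplus.

\begin{lemma}\label{lem:charge}
If $\sigma_v<0$, then $\sum_{u\in N(v)}g_ua_{uv}\ge-\sigma_v$.
\end{lemma}

\begin{proof}
Write $y=y_v$, $q=q_v$, $m=1-q$ and $d=q-y\ge0$, so that $m+y=1-d$. We use three expressions for the surplus:
\begin{equation}\label{eq:forms}
-\sigma_v\ =\ y(4-3q)-1\ =\ 3my-(1-y)\ =\ (3y-1)(1-y)-3yd .
\end{equation}
If $d>1/4$, then $y(4-3q)<(q-\frac14)(4-3q)\le\frac{169}{192}$, which contradicts $\sigma_v<0$. Together with the other two expressions, this gives
\begin{equation}\label{eq:facts}
0\le d\le1/4,\qquad 3my>1-y,\qquad y>1/3 .
\end{equation}
In particular, $m>0$.

Let $\{u,v\}$ be an unsplit edge and let $t=y_u$. Lemma~\ref{lem:unsplit} states that $mq_u\ge t-d$. By definition, $g_u+1\ge3q_ut/(4t-1)$. Hence
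\begin{equation}\label{eq:star}
m(g_u+1)\ \ge\ \frac{3t(t-d)}{4t-1}.
\end{equation}
We distinguish two cases.

\medskip
\noindent\textbf{Case (1): All edges of $G[R]$ at $v$ are unsplit.}
By~\eqref{eq:product}, we have $\sum_{u\in N(v)}a_{uv}\ge m$. So it suffices to show $mg_u\ge-\sigma_v$ for each $u\in N(v)$. As $m-\sigma_v=3my-d$, this follows from~\eqref{eq:star} once we show
\[
3t(t-d)\ge(3my-d)(4t-1),
\]
or equivalently $3t^2-d(1-t)\ge3my(4t-1)$. Since $my\le(1-d)^2/4$, it is enough that
\[
F(d)=3t^2-d(1-t)-\tfrac34(1-d)^2(4t-1)
\]
is non-negative. For fixed $t>1/4$, the function $F$ is concave, and
\[
F(0)=3\left(t-\tfrac12\right)^2\ge0,\qquad
F\left(\tfrac14\right)=\left(t-\tfrac14\right)\left(3t-\tfrac{11}{16}\right)\ge0 .
\]
Thus $F\ge0$ on $[0,1/4]$.

\medskip
\noindent\textbf{Case (2): Some edge of $G[R]$ at $v$ is split.}
Take $z$ from Lemma~\ref{lem:split} and let $t=y_z$. Then $1/4<t<3/4-y$, so $1/3<y<1/2$. As $a_{zv}>1/4$, it suffices to show $g_z\ge-4\sigma_v$. Put
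\[
r=1+4(3y-1)(1-y)=16y-3-12y^2 .
\]
By~\eqref{eq:forms}, our goal is $g_z+1\ge r-12yd$. For $y\in[1/3,1/2]$, we have
\begin{align}
3\left(\tfrac34-y\right)^2&\ge(2-4y)(1-y)\,r,\label{eq:poly1}\\
4(1-y)&\ge(3-4y)\,r.\label{eq:poly2}
\end{align}
Both inequalities are checked in Appendix~\ref{app:stoch}.

We have $t-d\ge t(1-4d)\ge 0$. Moreover, $t^2/(4t-1)$ is decreasing on $(1/4,1/2]$, and $t<3/4-y<1/2$. So~\eqref{eq:star} for the edge $\{z,v\}$, followed by~\eqref{eq:poly1}, gives
\[
m(g_z+1)\ \ge\ (1-4d)\frac{3t^2}{4t-1}\ \ge\ (1-4d)\frac{3(\frac34-y)^2}{2-4y}\ \ge\ (1-4d)(1-y)\,r .
\]
Using $m=1-y-d$, then~\eqref{eq:facts}, and then~\eqref{eq:poly2}, we get
\begin{align*}
(1-4d)(1-y)\,r-m(r-12yd)&=d\,\bigl(12my-(3-4y)r\bigr)\\
&\ge d\,\bigl(4(1-y)-(3-4y)r\bigr)\ \ge\ 0 .
\end{align*}
Combining the last two displays and dividing by $m$ yields $g_z+1\ge r-12yd$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
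Every $u\in R$ satisfies $c_u(4y_u-1)>D_u$. Hence
\[
\sum_{u\in R}c_u\max\{\sigma_u,0\}
=\sum_{u\in R}g_uc_u(4y_u-1)
\ge\sum_{u\in R}g_uD_u
=\sum_{v\in R}c_v\sum_{u\in N(v)}g_ua_{uv}.
\]
By Lemma~\ref{lem:charge}, the last expression is at least $\sum_{v\in R}c_v\max\{-\sigma_v,0\}$.
\end{proof}

\subsection{The algorithm}

The algorithm works in rounds, and it recomputes all probabilities before each round.
\begin{enumerate}
\item While some unqueried vertex $u$ is affordable, apply the single-vertex rule for $u$.
\item Apply the cover rule and stop.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
There are at most $n+1$ rounds, and the last one completes a certificate. Charge each round of Step~1 to $P\cap Q^*$, where $P$ is the set that the round queries. Charge Step~2 to $R\cap Q^*$, where $R$ is the set of vertices left unqueried by Step~1. These subsets of $Q^*$ are pairwise disjoint.

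Condition on the history before a round. Then the expected cost of the round is at most $4/3$ times the expected cost of the set it is charged to. For Step~1, this is Lemma~\ref{lem:single}. For Step~2, it follows from~\eqref{eq:last} and Lemma~\ref{lem:dich}. Taking expectations and summing over the rounds gives $\E[\ALG]\le\frac43\E[c(Q^*)]$.

For the second statement, we replace each $y_u$ by a sample average. The details are in Appendix~\ref{app:stoch}.
\end{proof}

\section{Orienting a hypergraph with adversarial weights}\label{sec:rand}

We now drop all assumptions on how the weights are chosen. The graph in the following theorem is constructed in Lemma~\ref{lem:hyper}.

\begin{theorem}\label{thm:rand}
There is a randomized $3/2$-competitive algorithm for hypergraph orientation with adversarial weights and arbitrary query costs. It runs in polynomial time, given a cover oracle for the auxiliary graph.
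\end{theorem}

By averaging over the weights, the same algorithm satisfies $\E[\ALG]\le\frac32\E[\OPT]$ for every weight distribution, even an unknown or correlated one.

\subsection{A random vertex cover}

\begin{lemma}\label{lem:random}
Every graph with non-negative vertex costs has a random vertex cover $C$ such that
\[
\E[c(C\setminus K)]\le\tfrac12\,c(K)\qquad\text{for every vertex cover }K .
\]
Given a cover oracle, the distribution of such a cover can be computed in polynomial time.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which one player picks a cover $C$, the other picks a cover $K$, and the first pays $c(C\setminus K)-c(K)/2$. By the minimax theorem, it suffices to answer each distribution of $K$ with an independent random cover $C$ of expected payment at most zero.

Let $y_v=\Pr[v\notin K]$. Adjacent vertices satisfy $y_u+y_v\le1$. We use the rounding of~\cite{ddh} with a random threshold. Independently, draw a copy $K'$ of $K$ and a number $\tau\ge1/2$ with $\Pr[\tau\ge t]=1/(2t)$ for all $t\ge1/2$. Let $C$ be the complement of
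\[
J=\{v: y_v>\tau\}\ \cup\ \{v\notin K' : y_v\ge1-\tau\}.
\]
No two vertices outside $K'$ are adjacent. If $y_u>\tau$, then each neighbor $v$ of $u$ has $y_v<1-\tau\le\tau$, and so $v\notin J$. Thus $J$ is independent and $C$ is a vertex cover.

If $y_v>1/2$, then $v\in C$ exactly when $\tau\ge y_v$ and $v\in K'$. Hence $y_v\Pr[v\in C]=(1-y_v)/2$. If $y_v\le1/2$, then $v\in J$ exactly when $\tau\ge1-y_v$ and $v\notin K'$. Hence
\[
y_v\Pr[v\in C]=y_v\left(1-\frac{y_v}{2(1-y_v)}\right)=\frac{1-y_v}{2}-\frac{(1-2y_v)^2}{2(1-y_v)}\le\frac{1-y_v}{2}.
\]
Multiplying by $c_v$ and summing gives $\E[c(C\setminus K)]\le\frac12\E[c(K)]$. The claim about the running time is proved in Appendix~\ref{app:rand}.
\end{proof}

The lemma applies to every query problem with the following structure.

\begin{definition}[Cover representation]
Suppose that only mandatory elements have been queried so far. A known graph on the unqueried elements is a \emph{cover representation} if
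\begin{enumerate}
\item[(i)] every certificate contains a vertex cover of the graph, and
\item[(ii)] after querying any vertex cover, an algorithm can complete a certificate by querying only mandatory elements.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:rep}
Given a cover representation, a certificate can be found at expected total cost at most $\frac32\OPT$.
\end{corollary}

\begin{proof}
Query the random cover $C$ of Lemma~\ref{lem:random} and finish as in~(ii). Let $Q^*$ be a minimum-cost certificate, and let $K$ be its intersection with the vertex set of the graph. By~(i), $K$ is a vertex cover, and it does not depend on $C$. Every query outside $Q^*$ lies in $C\setminus K$. So the expected cost is at most $c(Q^*)+c(K)/2\le\frac32c(Q^*)$.
\end{proof}

\subsection{A cover representation for hypergraphs}

We use the preprocessing and the auxiliary graph of~\cite{bampis}, and include a proof that also covers equal weights.

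Let $Q$ be the set of queried vertices. Call a vertex $v\notin Q$ \emph{forced} if there is an unsolved hyperedge $S$ such that $v$ has the smallest lower limit in $S\setminus Q$, and some $u\in S-v$ satisfies either $u\in Q$ and $w_u<U_v$, or $u\notin Q$ and $U_u\le U_v$.

\begin{lemma}\label{lem:hyper}
Forced vertices are mandatory. Suppose that we query forced vertices until none remains. For each unsolved hyperedge $S$, choose an unqueried vertex $s\in S$ with smallest lower limit, and join it to every unqueried $u\in S-s$ with $L_u<U_s$. The resulting graph is a cover representation.
\end{lemma}

\begin{proof}
Let $S$ be unsolved by a set $Q$, and let $v$ have the smallest lower limit in $S\setminus Q$. Every unqueried vertex of $S$ has weight greater than $L_v$. The same holds for the queried vertices, since otherwise the lightest of them would show that $S$ is solved. Hence, for every set $Q'$ with $v\notin Q'$ and every $x\in S-v$, we have $U_x(Q')\ge w_x>L_v(Q')$. Consequently,
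\begin{equation}\label{eq:only}
\text{a set $Q'$ with $v\notin Q'$ solves $S$ only if $U_v\le L_u(Q')$ for all $u\in S-v$.}
\end{equation}
If $v$ is forced because of $u$, then $L_u(Q')\le w_u<U_v$ for every $Q'$. So $v$ is mandatory. Likewise, if $\{s,u\}$ is an edge created for $S$, then~\eqref{eq:only} with $v=s$ shows that no certificate omits both $s$ and $u$. This proves~(i).

For~(ii), suppose that a vertex cover has been queried, possibly followed by further queries, and that $S$ is still unsolved. Let $s$ be the vertex chosen for $S$. We show that some vertex is forced.

If $s$ is unqueried, then all other unqueried $u\in S$ have $L_u\ge U_s$. As $S$ is unsolved, some queried $u\in S$ has $w_u<U_s$, and so $s$ is forced. If $s$ is queried, let $v$ be an unqueried vertex of $S$ with smallest lower limit. Since $s$ was not forced when the graph was built, $U_v>U_s>w_s$. So $v$ is forced.

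Thus querying forced vertices completes a certificate.
\end{proof}

Theorem~\ref{thm:rand} follows from Lemmas~\ref{lem:random} and~\ref{lem:hyper} and Corollary~\ref{cor:rep}.

\section{Applications}\label{sec:app}

We give two problems whose cover representation is a perfect graph, so that no oracle is needed. In both, certificates are described by tests on pairs of elements.

\begin{observation}\label{obs:pairs}
Suppose that $Q$ is a certificate if and only if every pair in a known list passes a test with the following properties. The outcome depends only on what is known about the two elements, a passed test stays passed when $Q$ grows, and the test is passed when both elements are in $Q$. Then the pairs that fail for $Q=\emptyset$ form a cover representation.
\end{observation}

\begin{proof}
A pair that fails initially keeps failing until one of its elements is queried, which gives~(i). Once a vertex cover has been queried, each failing pair has exactly one unqueried element $v$. That pair fails for every query set without $v$. So $v$ is mandatory, which gives~(ii).
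\end{proof}

\subsection{Sorting with arbitrary query costs}

We use the model of Halld\'orsson and de Lima~\cite{hdl}, which has closed intervals $[L_v,U_v]$ and a tolerance $\delta\ge0$. The output is an order that guarantees $w_u\le w_v+\delta$ whenever $u$ precedes $v$.

\begin{theorem}\label{thm:sort}
For every tolerance $\delta\ge0$, sorting with arbitrary query costs has a randomized polynomial-time algorithm that is $3/2$-competitive in the adversarial model.
\end{theorem}

\begin{proof}
Let a pair $\{u,v\}$ pass if $\min\{U_u(Q)-L_v(Q),\,U_v(Q)-L_u(Q)\}\le\delta$. If a pair fails, neither order of its elements is safe. If all pairs pass, sort by $L_v(Q)+U_v(Q)$. Whenever $u$ precedes $v$, the first term attains the minimum, so this order is valid.

Hence Observation~\ref{obs:pairs} applies. The graph of initially failing pairs is chordal~\cite[Section~2]{hdl}, and therefore perfect. The theorem follows from Lemma~\ref{lem:random} and Corollary~\ref{cor:rep}.
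\end{proof}

This matches the lower bound of $3/2$ in~\cite{hdl}.

\subsection{Verifying a given minimum-weight basis online}

In the promise problem of Diwan et al.~\cite{diwan}, each element of a matroid has an uncertainty area with infimum $L_e$ and supremum $U_e$. The area is a finite union of bounded open or closed intervals. An algorithm receives a minimum-weight basis $B$, but not the weights, and has to query a certificate for $B$. For uniform costs, the optimal deterministic ratio is $2$~\cite{diwan}.

\begin{theorem}\label{thm:basis}
For arbitrary query costs, a randomized polynomial-time algorithm with an independence oracle verifies $B$ at expected cost at most $3/2$ times the minimum cost of a certificate for $B$. No smaller factor is possible.
\end{theorem}

\begin{proof}
By~\cite[Section~2]{diwan}, a set $Q$ verifies $B$ if and only if $U_e(Q)\le L_f(Q)$ for every $f\notin B$ and every $e\ne f$ on the fundamental circuit of $f$ with respect to $B$. Each such pair has $w_e\le w_f$, so Observation~\ref{obs:pairs} applies. The resulting graph is bipartite. Lemma~\ref{lem:random} and Corollary~\ref{cor:rep} give the upper bound.

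The lower bound is the standard two-interval example. Take two parallel elements $e,f$ of unit cost, with areas $(0,2)$ and $(1,3)$, and let $B=\{e\}$. Let $(w_e,w_f)$ be $(1/2,3/2)$ or $(3/2,5/2)$ with equal probability. In the first case, querying $e$ is necessary and sufficient. In the second case, the same is true of $f$. So $\OPT=1$, while the first query of any algorithm is insufficient with probability $1/2$.
\end{proof}

Read as a single edge, this example also shows that Theorem~\ref{thm:rand} is best possible, and that Theorem~\ref{thm:stoch} fails for correlated weights.

\appendix

\section{Missing proofs from Section~\ref{sec:stoch}}\label{app:stoch}

\subsection{Proof of inequalities~\eqref{eq:poly1} and~\eqref{eq:poly2}}

Inequality~\eqref{eq:poly2} follows from the identity
\[
4(1-y)-(3-4y)(16y-3-12y^2)=(1-2y)^2(13-12y).
\]
For~\eqref{eq:poly1}, substitute $x=1-2y\in[0,1/3]$, so that $r=2-2x-3x^2$. Sixteen times the difference of the two sides is
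\[
p(x)=3(1+2x)^2-16x(1+x)(2-2x-3x^2)=3-20x+12x^2+80x^3+48x^4 .
\]
This polynomial is convex for $x\ge0$, with $p(2/9)=313/2187$ and $p'(2/9)=-172/243$. It lies above its tangent at $2/9$. For $0\le x\le1/3$, we therefore get
\[
p(x)\ \ge\ \frac{313}{2187}-\frac{172}{243}\left(\frac13-\frac29\right)=\frac{141}{2187}>0 .
\]

\subsection{Polynomial-time implementation}

If $G$ has no edge, we make no query. Otherwise, $\OPT\ge c_{\min}=\min_vc_v$. Fix $\eta\in(0,1)$ and let $\gamma=\eta\,c_{\min}/(3(n+1)c(V))$.

The values $a_{uv}$, $q_v$ and $D_u$ can be computed directly, and the cover rule takes one oracle call. Before each round, we draw $O(\eta^{-2}\log(n/\gamma))$ fresh samples of the unrevealed weights. For each sample, we compute $Q^*$ with one oracle call. Let $\hat y_u$ be the fraction of samples with $u\notin Q^*$. By Hoeffding's inequality and a union bound, with probability at least $1-\gamma$ we have $|\hat y_u-y_u|\le\eta/4$ for all $u\in R$. In that case, call the round \emph{accurate}.

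We treat $u$ as affordable if $c_u(4\hat y_u-1-\eta)\le D_u$. Condition on the history and on the samples, which are independent of the unrevealed weights. Let $P$ be the set queried in the round, and let $T\subseteq Q^*$ be the set it is charged to in the proof of Theorem~\ref{thm:stoch}. We claim that every accurate round satisfies
\begin{equation}\label{eq:approx}
(3-2\eta)\,\E[c(P)]\le4\,\E[c(T)] .
\end{equation}
If a vertex $u$ is selected, then $c_u(4y_u-1)\le D_u+2\eta c_u$. As $c_u\le c(P)$, Lemma~\ref{lem:single} gives~\eqref{eq:approx}. If no vertex is selected, then no vertex is affordable, and~\eqref{eq:approx} follows from~\eqref{eq:last} and Lemma~\ref{lem:dich}.

In a round that is not accurate, \eqref{eq:approx} is violated by at most $3c(V)$. Summing over at most $n+1$ rounds yields
\[
(3-2\eta)\,\E[\ALG]\le4\,\E[\OPT]+3(n+1)\gamma\,c(V)\le(4+\eta)\,\E[\OPT].
\]
For $\varepsilon\le1$, the choice $\eta=\varepsilon/2$ gives a ratio of at most $4/3+\varepsilon$. The algorithm always ends with a certificate, whether or not its estimates are accurate.

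\section{Missing proofs from Section~\ref{sec:rand}}\label{app:rand}

We prove the running-time claim of Lemma~\ref{lem:random}. We use two facts about rational polytopes whose vertices or facets have polynomial encoding length~\cite[Chapter~6]{gls}. First, linear optimization and separation are polynomial-time equivalent. Second, given an oracle for either task, a rational point of the polytope can be written as a convex combination of vertices in polynomial time.

Let $\Pi$ be the convex hull of the incidence vectors of the vertex covers. To minimize a linear function over $\Pi$, take all vertices with negative coefficients and call the cover oracle on the remaining graph. Hence we can also separate over $\Pi$. We seek a point $x\in\Pi$ with
\[
\sum_{v\notin K}c_vx_v\le\tfrac12\,c(K)\qquad\text{for every vertex cover }K .
\]
Such a point exists by the first part of the lemma. The constraint for $K$ is equivalent to
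\[
\sum_vc_vx_v\le\sum_{v\in K}c_v\left(x_v+\tfrac12\right).
\]
So, for $x\in\Pi$, one oracle call with the weights $c_v(x_v+\frac12)$ finds a violated constraint if there is one. We can therefore compute a feasible $x$ and write it as a convex combination of vertex covers in polynomial time. A cover $C$ drawn according to these coefficients satisfies $\Pr[v\in C]=x_v$ for all $v$, and thus has the required property.

\end{document}
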